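\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand{\Katetov}{Kat\v etov}
\newcommand{\Fraisse}{Fra\"\i\-ss\'e}
\newcommand{\Sierpinski}{Sierpi\'nski}
\newcommand{\catA}{\mathcal{A}}
\newcommand{\catC}{\mathcal{C}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\id}{\mathrm{id}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{THM}{Theorem}[section]
\newtheorem{LEM}[THM]{Lemma}
\theoremstyle{definition}
\newtheorem{DEF}[THM]{Definition}
\newtheorem{EX}[THM]{Example}
\newtheorem{REM}[THM]{Remark}

\title{\Katetov\ functors and strong distortion:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Kubi\'s and Ma\v sulovi\'c on strong distortion and the Bergman property for endomorphism monoids of \Fraisse\ limits built by \Katetov\ functors. Under the same hypotheses, the proof lowers their bound on the \Sierpinski\ rank from five to three, which is best possible.
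\end{abstract}

\tableofcontents

\section{Introduction}

In 1935 \Sierpinski~\cite{sierpinski} discovered that any countably many self-maps of an infinite set are compositions of just two, and Banach~\cite{banach} gave a short proof in the same year. The method is to store the given maps on disjoint copies of the set and to reach the copies by powers of a shift. Mitchell and P\'eresse carried it over to endomorphism monoids, using a coproduct of copies of the structure and three generators (see~\cite{peresse} and \cite[Theorem~2.2]{dolinka}), and Dolinka~\cite{dolinka} applied their result to a range of \Fraisse\ limits. Uniform statements of this kind lead to the Bergman property~\cite{bergman,mmr}.

Kubi\'s and Ma\v sulovi\'c~\cite{km} introduced \emph{\Katetov\ functors}, modelled on the construction of the Urysohn space in~\cite{katetov}, and showed that iterating such a functor produces the \Fraisse\ limit~$L$. Their theory culminates in \cite[Theorem~4.7]{km}: given a functorial joint embedding and suitable retractions, $\End(L)$ is strongly distorted, has \Sierpinski\ rank at most five and, unless finitely generated, has the Bergman property. No coproducts are required. Their proof, the only one we know in this generality, joins infinitely many copies of $L$ into one structure, constructs a forward and a backward shift on it, computes how the powers of the shifts act on the copies, and then lifts everything along a second chain.

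The point of this note is that \emph{no shift is needed}. If anything can be stored on the $n$-th copy, then we can store there, next to the $n$-th given map, the two maps which give access to the next copy. The copies therefore need not be related to one another at all, and a single chain provides them. Three generators suffice, and the hypothesis about finite generation disappears.

We take from \cite{km} the ideas of iterating the joint embedding functor, of acting on the copies separately, and of extending morphisms by means of a retraction. The new ingredient is the recursion that replaces the shifts. It has a precursor in Banach's proof, where the map that stores the sequence also helps to reach its terms.

Sections~\ref{sec.functors} and~\ref{sec.construction} prove the facts needed to state the theorem: a \Katetov\ functor extends to countably generated structures, and its iteration gives the \Fraisse\ limit. These are Theorems~2.2 and~3.3 of \cite{km}, and our arguments there are condensed versions of the original ones. Section~\ref{sec.bergman} contains the new proof, followed by an example in which the rank is exactly three.

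\subsection{The setup}

We keep the framework of \cite{km}. Maps are composed from right to left, sequences are indexed by $n\ge 0$, and $A\le B$ means that $A$ is a substructure of~$B$. A \emph{chain} is a sequence of embeddings $C_0\hookrightarrow C_1\hookrightarrow\cdots$, which we treat as inclusions.

\paragraph{Standing assumption.}
We fix a category $\catC$ of countably generated structures in a first-order language, closed under isomorphic copies, in which all embeddings are morphisms. Its finitely generated objects span the full subcategory~$\catA$, and $\End(C)$ is the monoid of $\catC$-morphisms $C\to C$. We require that:
\begin{itemize}
\item $\catA$ is closed under finitely generated substructures, has the joint embedding property (JEP), and is countable up to isomorphism;
\item each object of $\catC$ is the union of a chain in $\catA$;
\item the union of a chain in $\catC$ is its colimit in $\catC$, so compatible morphisms on the members glue to a morphism on the union.
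\end{itemize}
As in \cite{km}, it is understood that a morphism from an $\catA$-object into the union of a chain is a morphism into some member of the chain. This is automatic for embeddings, and also when the morphisms are all the homomorphisms, since the generators land in one member. For other maps than embeddings we use it only in Lemma~\ref{lem.extend}.

\medskip

An object $X$ has the \emph{extension property} if, whenever $A\le B$ are in $\catA$, every embedding $A\to X$ extends to an embedding $B\to X$. The following is classical (cf.~\cite[Section~7.1]{hodges}).

\begin{LEM}[\Fraisse]\label{lem.fraisse}
Let $X$ and $Y$ have the extension property. Then every $\catA$-object embeds into $X$, the class $\catA$ has the amalgamation property, and every isomorphism between finitely generated substructures of $X$ and $Y$ extends to an isomorphism $X\to Y$. Thus $X\cong Y$ is the \Fraisse\ limit of~$\catA$.
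\end{LEM}

\begin{proof}
Fix a finitely generated $A\le X$. By (JEP), any $\catA$-object embeds into some $B\ge A$ in $\catA$, and hence into $X$. To amalgamate two extensions of an $\catA$-object, embed that object into $X$, extend the embedding to both, and take the substructure generated by the images. An isomorphism is extended by going back and forth along countable generating sets of $X$ and~$Y$.
\end{proof}

\section{\Katetov\ functors}\label{sec.functors}

Call $B\ge A$ a \emph{one-point extension} of $A$ if it is generated by $A$ and one further element.

\begin{DEF}[\cite{km}]
A \emph{\Katetov\ functor} is a functor $K\colon\catA\to\catC$ taking embeddings to embeddings, equipped with a natural family of embeddings $\eta_A\colon A\to K(A)$, such that $\eta_A$ extends to an embedding $B\to K(A)$ for each one-point extension $B\ge A$ in~$\catA$.
\end{DEF}

\begin{LEM}\label{lem.extend}
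$K$ extends to a functor $\catC\to\catC$ preserving embeddings, and $\eta$ extends to a natural family of embeddings $\eta_C\colon C\to K(C)$.
\end{LEM}

\begin{proof}
Write each $C$ as the union of a chain $(C_n)$ in $\catA$, constant if $C$ is in $\catA$. Let $K(C)$ be the union of the chain $(K(C_n))$, with inclusions $\kappa_n$. A morphism $u\colon A\to C$ with $A$ in $\catA$ is a morphism $u'$ into some $C_n$; put $K(u)=\kappa_nK(u')$. This does not depend on $n$, and $K(uv)=K(u)K(v)$ for $v$ in~$\catA$.

For an arbitrary morphism $f\colon C\to D$, let $K(f)$ be the union of the morphisms $K(f|_{C_n})$. Then $K(\id)=\id$, and for $u$ as above
$$K(f)K(u)=K(f|_{C_n})K(u')=K(fu).$$
Consequently $K(g)K(f)$ and $K(gf)$ agree on each $K(C_n)$, so $K$ is a functor. Let $\eta_C$ be the union of the $\eta_{C_n}$. The equation $K(f)\eta_C=\eta_Df$ holds on each $C_n$ by naturality on $\catA$. Finally, an increasing union of embeddings is an embedding.
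\end{proof}

This is the extension used in \cite{km}. From now on we omit the subscript of~$\eta$.

\section{\Katetov\ construction}\label{sec.construction}

\begin{LEM}\label{lem.chain}
If infinitely many links of a chain have the form $\eta\colon C\to K(C)$, then its union $X$ has the extension property.
\end{LEM}

\begin{proof}
Adding generators one at a time, we need only extend an embedding $u\colon A\to X$ to a one-point extension $B\ge A$. Choose a link $\eta\colon C\to K(C)$ such that $u$ maps into $C$, and an embedding $g\colon B\to K(A)$ extending $\eta$. The embedding $K(u)g\colon B\to K(C)\le X$ restricts on $A$ to $K(u)\eta=\eta u$, that is, to~$u$.
\end{proof}

Let $K^\omega(C)$ be the union of the chain $C\xrightarrow{\eta}K(C)\xrightarrow{\eta}K^2(C)\xrightarrow{\eta}\cdots$.

\begin{THM}[{\cite[Theorem~3.3]{km}}]\label{thm.limit}
Let $K$ be a \Katetov\ functor. Then $\catA$ has the amalgamation property and a \Fraisse\ limit $L$ in $\catC$, and $K^\omega(C)\cong L$ for all objects $C$. Every morphism between finitely generated substructures of $L$ extends to an element of $\End(L)$.
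\end{THM}

\begin{proof}
All but the last claim follow from Lemmas~\ref{lem.chain} and~\ref{lem.fraisse}. Let $f\colon A\to B$ be a morphism with $A,B\le L$ finitely generated. By naturality the $K^n(f)$ glue to an extension $\bar f\colon K^\omega(A)\to K^\omega(B)$ of $f$. Lemma~\ref{lem.fraisse} gives isomorphisms $s\colon K^\omega(A)\to L$ and $t\colon K^\omega(B)\to L$ which are the identity on $A$ and on $B$, respectively. Then $t\bar fs^{-1}$ extends~$f$.
\end{proof}

\section{Semigroup Bergman property}\label{sec.bergman}

Let $S$ be a semigroup. It has the \emph{Bergman property} if, for each generating set, the word length is bounded on $S$. Its \emph{\Sierpinski\ rank} is the least $N$ such that every countable subset lies in an $N$-generated subsemigroup. It is \emph{strongly distorted} if there are numbers $N$ and $l_0,l_1,\dots$ such that, for each sequence $(f_n)$ in $S$, some $N$ elements of $S$ express every $f_n$ as a product of length at most~$l_n$.

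Words $w_0,w_1,\dots$ over $N$ letters form a \emph{universal sequence} for $S$ if, for each sequence $(f_n)$ in $S$, the equations $w_n=f_n$ have a simultaneous solution in~$S$ (see~\cite{hjmp}). In that case $S$ is plainly strongly distorted and has \Sierpinski\ rank at most~$N$.

\begin{DEF}[\cite{km}]
The category $\catC$ has \emph{retractive natural (JEP)} if there are a functor $F\colon\catC\times\catC\to\catC$ and embeddings $\lambda\colon C\to F(C,D)$, $\rho\colon D\to F(C,D)$ satisfying
$$F(f,g)\lambda=\lambda f,\qquad F(f,g)\rho=\rho g$$
for all morphisms $f,g$, such that for $C=D$ the embeddings $\lambda,\rho$ have left inverses $\lambda^*,\rho^*\colon F(C,C)\to C$ in $\catC$.
\end{DEF}

The next theorem has the hypotheses of \cite[Theorem~4.7]{km} and a stronger conclusion.

\begin{THM}\label{thm.main}
Let $K$ be a \Katetov\ functor and let $L$ be the \Fraisse\ limit of $\catA$. Suppose that $\catC$ has retractive natural (JEP) and that $r\eta=\id_L$ for some morphism $r\colon K(L)\to L$. Then $\End(L)$ has a universal sequence over three letters. In particular, it is strongly distorted and has \Sierpinski\ rank at most~$3$. It also has the Bergman property.
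\end{THM}

The hypotheses are used only through the following lemma.

\begin{LEM}\label{lem.store}
There are $a_n,p_n\in\End(L)$, $n\ge0$, such that:
\begin{itemize}
\item[$(a)$] $p_na_n=\id_L$ for all $n$;
\item[$(b)$] for each sequence $(f_n)$ in $\End(L)$ there is $h\in\End(L)$ with $ha_n=a_nf_n$ for all~$n$.
\end{itemize}
\end{LEM}

\begin{proof}
Put $X_0=L$ and $X_{n+1}=K(F(X_n,L))$, and let $X$ be the union of the chain
$$X_0\xrightarrow{\lambda}F(X_0,L)\xrightarrow{\eta}X_1\xrightarrow{\lambda}F(X_1,L)\xrightarrow{\eta}X_2\xrightarrow{\lambda}\cdots.$$
By Lemmas~\ref{lem.chain} and~\ref{lem.fraisse} we have $X\cong L$. It therefore suffices to find morphisms $a_n\colon L\to X$, $p_n\colon X\to L$ and $h\colon X\to X$ satisfying the equations. Take
$$a_n=\eta\rho\colon L\to X_{n+1}\le X.$$

$(a)$ Any morphism $u\colon C\to L$ extends along both kinds of link, since
$$\lambda^*F(u,\id_L)\,\lambda=\lambda^*\lambda u=u
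\qquad\text{and}\qquad
rK(u)\,\eta=r\eta u=u.$$
Hence any morphism from a member of the chain into $L$ extends to $X$. Choose an embedding $u\colon X_n\to L$, and let $p_n\colon X\to L$ extend $\rho^*F(u,\id_L)\colon F(X_n,L)\to L$. Then $p_na_n=\rho^*F(u,\id_L)\rho=\rho^*\rho=\id_L$.

$(b)$ Define $h_n\in\End(X_n)$ by $h_0=\id_L$ and $h_{n+1}=K(F(h_n,f_n))$. Naturality gives
$$h_{n+1}\,\eta\lambda=\eta\lambda\,h_n
\qquad\text{and}\qquad
h_{n+1}\,\eta\rho=\eta\rho\,f_n.$$
By the first equation the $h_n$ glue to a morphism $h\colon X\to X$, and by the second $ha_n=a_nf_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.main}]
Write $a,b,p,q$ for $a_0,a_1,p_0,p_1$. For $u,v\in\End(L)$, use Lemma~\ref{lem.store} to choose an element $[u,v]$ with $[u,v]a=au$ and $[u,v]b=bv$. Then
$$u=p\,[u,v]\,a,\qquad v=q\,[u,v]\,b.$$
Given a sequence $(f_n)$, put
$$c_n=\bigl[f_n,[a_{n+1},p_{n+1}]\bigr],$$
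and use the lemma again to choose $h$ with $ha_n=a_nc_n$ for all $n$. Our three generators are
$$x=p,\qquad y=ab,\qquad z=[q,h].$$
Since $zy=aqb=a$, they produce in turn
\begin{equation}\label{eq.start}
p=x,\qquad a=zy,\qquad b=xy,\qquad q=pza,\qquad h=qzb.
\end{equation}
Once $a_n$ and $p_n$ have been produced, so are
\begin{equation}\label{eq.step}
c_n=p_nha_n,\quad f_n=pc_na,\quad a_{n+1}=pqc_nba,\quad p_{n+1}=q^2c_nb^2.
\end{equation}
By induction, (\ref{eq.start}) and (\ref{eq.step}) express each $f_n$ as a word in $x,y,z$ which depends only on $n$. These words form a universal sequence.

The Bergman property follows by the usual diagonal argument (cf.~\cite{bergman,mmr}). Suppose the word length $|\cdot|$ with respect to some generating set is unbounded. Choose $f_n$ with $|f_n|>|p_n|+n+|a_n|$. Lemma~\ref{lem.store} gives one element $h$ with $f_n=p_nha_n$ for all $n$. Then $|h|>n$ for all $n$, which is absurd.
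\end{proof}

\subsection{Sharpness}

The proof is now complete. We add two comments on the bounds it gives.

\begin{EX}
\textit{The \Sierpinski\ rank in Theorem~\ref{thm.main} can equal three.}
Let the objects be the countable sets with a constant $0$ and a unary predicate $P$ containing $0$. Let the morphisms be the homomorphisms which identify two distinct points only by sending both to $0$. The functor $K$ adds two new points, one in $P$ and one outside, and $K(f)$ fixes them. The functor $F$ is the disjoint union with the two zeros identified. All the required retractions send the surplus points to $0$. Thus Theorem~\ref{thm.main} applies, and in $L$ both $P$ and its complement are infinite.

In $\End(L)$ choose a non-surjective embedding $e$, a left inverse $d$ of $e$, and a bijection $j$ which moves some point from outside $P$ into $P$. Suppose that all three are products of elements of a set $U$.

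In a product equal to $e$, the rightmost factor which is not an automorphism is a non-surjective embedding. In a product equal to $d$, the leftmost factor $t$ which is not an automorphism has a right inverse $s$. So $t$ is surjective, inverts $s$ on the image of $s$, and sends every other point $v$ to $0$, because $t(v)=t(st(v))$. We have found two distinct elements of $U$, neither of which sends a point outside $P$ into $P\setminus\{0\}$. Their products share this property, while $j$ does not. Hence $|U|\ge3$.
\end{EX}

\begin{REM}
The $k$-th word given by (\ref{eq.step}) has length $O(2^k)$, whereas the words in \cite{km} grow linearly. Strong distortion does not depend on the rate, but nothing is lost here either. Brackets nested to depth $m$ pack $2^m$ elements into one, and by (\ref{eq.start}) each is recovered with at most $6m$ additional letters. Split the given sequence into consecutive blocks of sizes $2^{2^k}$, $k\ge0$, and let the $k$-th word represent the packed $k$-th block. Each $f_n$ in that block then has length $O(2^k)=O(\log(n+2))$.
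\end{REM}

\begin{thebibliography}{99}

\bibitem{banach}
S.\ Banach: Sur un th\'eor\`eme de M.\ Sierpi\'nski. Fund.\ Math.\ 25 (1935), 5--6.

\bibitem{bergman}
G.\ M.\ Bergman: Generating infinite symmetric groups. Bull.\ London Math.\ Soc.\ 38 (2006), 429--440.

\bibitem{dolinka}
I.\ Dolinka: The Bergman property for endomorphism monoids of some \Fraisse\ limits. Forum Math.\ 26 (2014), 357--376. Numbering as in arXiv:1009.2106.

\bibitem{hodges}
W.\ Hodges: Model theory. Cambridge University Press, 1993.

\bibitem{hjmp}
J.\ Hyde, J.\ Jonu\v sas, J.\ D.\ Mitchell, Y.\ H.\ P\'eresse: Sets of universal sequences for the symmetric group and analogous semigroups. Proc.\ Amer.\ Math.\ Soc.\ 148 (2020), 1917--1931.

\bibitem{katetov}
M.\ Kat\v etov: On universal metric spaces. General topology and its relations to modern analysis and algebra VI (Prague, 1986), Heldermann, Berlin, 1988, 323--330.

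\bibitem{km}
W.\ Kubi\'s, D.\ Ma\v sulovi\'c: Kat\v etov functors. Appl.\ Categ.\ Structures 25 (2017), 569--602. Numbering as in arXiv:1412.1850.

\bibitem{mmr}
V.\ Maltcev, J.\ D.\ Mitchell, N.\ Ru\v skuc: The Bergman property for semigroups. J.\ London Math.\ Soc.\ 80 (2009), 212--232.

\bibitem{peresse}
Y.\ P\'eresse: Generating uncountable transformation semigroups. Ph.D.\ thesis, University of St Andrews, 2009.

\bibitem{sierpinski}
W.\ Sierpi\'nski: Sur les suites infinies de fonctions d\'efinies dans les ensembles quelconques. Fund.\ Math.\ 24 (1935), 209--212.

\end{thebibliography}
\end{document}
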